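\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\area{area}
\DeclareMathOperator\End{End}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Seshadri constants on arbitrary powers \\ of an elliptic curve}
\author{Claude}
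\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Seshadri constants of all ample line bundles on $E^n$, for every $n$, when $E$ is any complex elliptic curve without complex multiplication or the curve with an automorphism of order six. The Seshadri constant is the minimum of the associated quadratic or Hermitian form, and the Seshadri quotient of a non-elliptic curve is at least $\pi/3$ times as large. For the curve with an automorphism of order four we prove the formula for $n\le4$. The formulas for $n=2$ are due to Bauer and Schulz.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth complex projective variety and $L$ an ample line bundle on $X$. Demailly \cite{Dem} measures the positivity of $L$ at a point $x$ by the \emph{Seshadri constant}
\[
  \eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},
\]
where $C$ runs through the irreducible curves containing $x$. If $X$ is an abelian variety, then translations show that the point plays no role, and one writes $\eps(L)$.

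Abelian surfaces are by now well understood. Bauer \cite{Bau} treated Picard number one. Bauer and Schulz \cite{BS} considered $E\times E$, where $E$ is an elliptic curve with endomorphism ring $\Z$, $\Z[i]$ or $\Z[e^{\pi i/3}]$. They showed that all Seshadri constants are computed by elliptic curves and deduced explicit formulas. Bauer, Grimm and Schmidt \cite{BGS} proved that for every other $E$ some Seshadri constant on $E\times E$ is not an integer, and Schmidt \cite{Sch} gave an algorithm for arbitrary abelian surfaces. These arguments use that curves on a surface are divisors.

Much less is known in higher dimension. There are results on small Seshadri constants and on special principal polarizations (see for instance \cite{Nak,BSz,Deb,Loz}), and Ohta \cite{Oht} reduces the computation to an abelian subvariety when $\eps(L)<\sqrt[n]{L^n}/n$, where $n=\dim X$. Lazarsfeld \cite{Laz} proved the general bound $\eps(L)\ge\frac\pi4m(X,L)$, where $m(X,L)$ is the minimal squared length of a period. For $X=E^n$ with $E=\C/(\Z+\Z\tau)$ as in \cite{BS} and $\tau$ in the standard fundamental domain, this bound is $\pi/(4\im\tau)$ times the least degree of an elliptic curve. That factor is always less than $1$ and can be arbitrarily small.

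Our first result extends Theorem~1 of \cite{BS} to all dimensions. On $E^n$ consider the divisors $\Delta_{jk}=\{x_j=x_k\}$ for $0\le j<k\le n$, where $x_0=0$. If $\End(E)=\Z$, they form a basis of the N\'eron--Severi group. For $n=2$ they are the two fibers and the diagonal.

\begin{introtheorem}\label{thm1}
Let $E$ be an elliptic curve without complex multiplication, and let $L=\cO_X(\sum b_{jk}\Delta_{jk})$ be ample on $X=E^n$.
\begin{itemize}
\item[\rm(1)] The Seshadri constant of $L$ is computed by an elliptic curve. With $v_0=0$, it is
\[
  \eps(L)=\min_{0\ne v\in\Z^n}\ \sum_{0\le j<k\le n}b_{jk}(v_j-v_k)^2 .
\]
\item[\rm(2)] Every irreducible non-elliptic curve $C\subset X$ satisfies, at each of its points $x$,
\[
  \frac{L\cdot C}{\mult_xC}\ge\frac\pi3\,\eps(L).
\]
\end{itemize}
\end{introtheorem}

No generality assumption is made on $E$, so curves defined over number fields are included. The gap $\pi/3>1$ in (2) is independent of $E$, $n$ and $L$. As an application we find the nef cone of the blow-up of $E^n$ at a point.

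In the presence of complex multiplication, the class of $L$ is given by a Hermitian form $Q_L$ with coefficients in $\End(E)$ (see Sect.~\ref{sect:prelim}).

\begin{introtheorem}\label{thm2}
Let $\zeta=e^{\pi i/3}$ and $E=\C/\Z[\zeta]$. For every $n$ and every ample line bundle $L$ on $E^n$, the Seshadri constant is computed by an elliptic curve and equals
\[
  \eps(L)=\min_{0\ne v\in\Z[\zeta]^n}Q_L(v).
\]
Statement {\rm(2)} of Theorem~\ref{thm1} holds as well.
\end{introtheorem}

For $E=\C/\Z[i]$ our result is partial. We prove the corresponding formula for $n\le4$ (Theorem~\ref{thm:gauss}), and for all $n$ when $Q_L$ is real (Theorem~\ref{thm:real}). We also show that (2) fails for this curve. The examples of \cite{BGS} extend to all $n\ge2$ by taking products with very positive bundles on the other factors. So the question whether all Seshadri constants on $E^n$ are computed by elliptic curves is now decided except for $E=\C/\Z[i]$ and $n\ge5$, which we leave open.

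The proofs of Theorems \ref{thm1} and \ref{thm2} construct singular metrics on $L$, as in \cite{Dem}. Lazarsfeld's bound comes from disjoint balls around the periods, and Hwang and To \cite{HT} use tubes around subtori in a similar way. We use balls that are too large to be disjoint, and absorb their overlaps in tubes around the elliptic curves of small degree. The resulting metric has poles along these curves and bounds all other curves. This suffices when $\im\tau\le1$. The other values of $\tau$ are reached by stretching the tubes.

Sect.~\ref{sect:prelim} contains preliminaries and Sect.~\ref{sect:tubes} the construction with balls and tubes. Theorem~\ref{thm1} is proved in Sect.~\ref{sect:noncm} and applied in Sect.~\ref{sect:nef}. Complex multiplication is the subject of Sect.~\ref{sect:cm}.

\paragraph{\it Convention.}
The ground field is $\C$, we assume $n\ge2$, and we abbreviate plurisubharmonic to \emph{psh}.

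\section{Seshadri constants and potentials}\label{sect:prelim}

Write $E=\C/\Gamma$ with
\[
  \Gamma=\Z+\Z\tau,\qquad \tau=\sigma+iT,\qquad |\sigma|\le\tfrac12,\quad|\tau|\ge1,\quad T>0 .
\]
The N\'eron--Severi group of $X=E^n$ is the group of Hermitian $n\times n$ matrices over $\End(E)\subset\C$ (see \cite[Sect.~5.2]{BL}). The form $Q_L$ attached to $L$ is normalized so that $\frac1T\cdot\frac i2\partial\bar\partial Q_L$ represents $c_1(L)$. Thus $\Delta_{jk}$ corresponds to $|z_j-z_k|^2$, one has $L^n=n!\det Q_L$, and $L$ is ample if and only if $Q_L$ is positive definite.

Let $\cO\subset\End(E)$ be one of the rings $\Z$, $\Z[i]$, $\Z[\zeta]$. If $v\in\cO^n$ is primitive, i.e., has coprime entries, then $x\mapsto xv$ embeds $E$ in $X$. Its image $N_v$ satisfies
\begin{equation}\label{eq:degree}
  L\cdot N_v=Q_L(v).
\end{equation}
So the minimum of $Q_L$ on $\cO^n\setminus\{0\}$ is the degree of an elliptic curve, and hence an upper bound for $\eps(L)$.

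For lower bounds, let $V$ be a Hermitian vector space and $\Pi\subset V$ a lattice. Areas of curves in $V/\Pi$ are measured by $\omega=\frac i2\partial\bar\partial|z|^2$. By a \emph{potential of weight $s$} for $\Pi$ we mean a continuous $\Pi$-periodic function $\phi:V\to[-\infty,\infty)$ such that $|z|^2+\phi$ is psh and $\phi(z)\le s\log|z|^2+O(1)$ near $0$. Its \emph{polar set} is $\phi^{-1}(-\infty)$. The following estimate is standard (cf.~\cite{Dem}).

\begin{lemma}\label{lem:area}
Let $\phi$ be a potential of weight $s$, and let $C\subset V/\Pi$ be an irreducible curve through $0$ that is not contained in the image of the polar set. Then $\area(C)\ge\pi s\mult_0C$.
\end{lemma}

\begin{proof}
Let $f:\tilde C\to V/\Pi$ be the normalization of $C$. Then $f^*\omega+\frac i2\partial\bar\partial(\phi\circ f)$ is a positive measure of total mass $\area(C)$. If $f$ vanishes to order $e$ at a point with local coordinate $t$, then $\phi\circ f\le se\log|t|^2+O(1)$, so this point has mass at least $\pi se$. The orders $e$ at the points of $f^{-1}(0)$ add up to $\mult_0C$.
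\end{proof}

Our potentials are built from the usual radial envelopes with a logarithmic pole (see \cite{RWN} for such envelopes in general). For $r>0$ and $t\ge0$ put
\[
  \psi_r(t)=r^2\chi(t^2/r^2),\qquad
  \chi(u)=\begin{cases}\log u+1-u&\text{if }u\le1,\\0&\text{if }u\ge1.\end{cases}
\]
The function $t^2+\psi_r(t)$ is convex and increasing in $\log t$. Hence $|w|^2+\psi_r(|w|)$ is psh on any Hermitian vector space.

\begin{lemma}\label{lem:concave}
If $a^2+r^2=R^2$, then
\[
  \psi_a(t)+\psi_r(d)\le\psi_R\big(\sqrt{t^2+d^2}\big),
\]
with equality if $d=r\min(1,t/a)$.
\end{lemma}

\begin{proof}
Apply the concavity of $\chi$ to the points $t^2/a^2$ and $d^2/r^2$ with weights $a^2/R^2$ and $r^2/R^2$. Equality holds if the two points coincide or are both at least $1$.
\end{proof}

\section{Balls and tubes}\label{sect:tubes}

Let $\Pi\subset V$ be a lattice whose non-zero vectors have length at least $1$. Fix $R>0$ with $R^2<\frac13$ such that no lattice vector has length exactly $2R$. A \emph{short line} is a complex affine line $N$ containing two lattice points at distance less than $2R$. Let $2a_N$ be the minimal distance between points of $\Pi\cap N$, and put $r_N=\sqrt{R^2-a_N^2}$. Then
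\[
  \tfrac12\le a_N<R,\qquad 0<r_N^2\le R^2-\tfrac14<\tfrac1{12}.
\]
For $z\in V$ let $d_N(z)=\dist(z,N)$, and let $t_N(z)$ be the distance from $\Pi\cap N$ to the orthogonal projection $z_N$ of $z$ on $N$.

\begin{proposition}\label{prop:glue}
Suppose that
\begin{itemize}
\item[\rm(a)] $\dist(\lambda,N)>R+r_N$ for every short line $N$ and every $\lambda\in\Pi\setminus N$,
\item[\rm(b)] $\dist(N,N')>r_N+r_{N'}$ for any two short lines without a common lattice point.
\end{itemize}
Then there is a potential $\phi$ of weight $R^2$ whose polar set is the union of $\Pi$ and the short lines. It has the following properties.
\begin{itemize}
\item[\rm(P1)] It vanishes outside the closed set $S=\{\dist(z,\Pi)\le R\}\cup\bigcup_N\{d_N\le r_N\}$.
\item[\rm(P2)] If $d_N(z_0)\le r_N$ and $t_N(z_0)>a_N$, then $\phi=\psi_{r_N}(d_N)$ near $z_0$.
\end{itemize}
\end{proposition}

\begin{proof}
The short lines have finitely many directions, and by (a) parallel ones are more than $R$ apart. So they form a locally finite family. Consider the closed tubes, pinched at the lattice points,
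\[
  Z_N=\{z\mid d_N(z)\le r_N\min(1,t_N(z)/a_N)\},
\]
and the functions
\[
  \phi_N=\psi_{a_N}(t_N)+\psi_{r_N}(d_N),\qquad \phi_\Pi=\psi_R(\dist(\cdot,\Pi)).
\]
We will take $\phi=\phi_N$ on $Z_N$, and $\phi=\phi_\Pi$ outside all the $Z_N$.

(i) \emph{If $N\ne N'$, then $Z_N\cap Z_{N'}\subset\Pi$.}
By (b) we may assume that both lines pass through $0$. Write $a_N=R\cos\theta$ and $r_N=R\sin\theta$, and define $\theta'$ likewise for $N'$. Both angles are less than $\pi/6$. Since $t_N(z)\le|z_N|$, a non-zero $z\in Z_N$ makes an angle at most $\theta$ with $N$. Suppose that it also lies in $Z_{N'}$. The angle between complex lines through $0$ is the Fubini--Study distance, so the angle between $N$ and $N'$ is at most $\theta+\theta'$. A lattice vector of length $2a_{N'}$ on $N'$ then has distance at most
\[
  2R\cos\theta'\sin(\theta+\theta')=R\sin(\theta+2\theta')+R\sin\theta\le R+r_N
\]
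from $N$. This contradicts (a).

(ii) \emph{If $z$ has distance at most $R$ from two distinct lattice points, then $z\in Z_N$, where $N$ is the line through them.}
This line is short by the choice of $R$. We drop the index $N$. If $t=t(z)\ge a$, then $d(z)^2\le R^2-a^2=r^2$. If $t<a$, then one of the two lattice points has distance at least $2a-t$ from $z_N$. Using $r\le a$ we get
\[
  d(z)^2\le R^2-(2a-t)^2=r^2-(a-t)(3a-t)\le r^2-(a^2-t^2)\le r^2t^2/a^2 .
\]

(iii) \emph{The function $\phi$ is well defined and continuous.}
It is well defined by (i), the value at lattice points being $-\infty$. By (a), in a neighbourhood of $Z_N$ all lattice points off $N$ are at distance greater than $R$. In this neighbourhood we therefore have $\phi_\Pi=\psi_R\big(\sqrt{t_N^2+d_N^2}\big)$, and Lemma~\ref{lem:concave} gives
\begin{equation}\label{eq:compare}
  \phi_N\le\phi_\Pi\ \text{ near }Z_N,\qquad \phi_N=\phi_\Pi\ \text{ on }\partial Z_N .
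\end{equation}
Together with (i), this proves continuity away from $\Pi$. It also shows that $\phi\le\phi_\Pi$ everywhere, which gives continuity at $\Pi$ and the bound $\phi\le R^2\log|z|^2+O(1)$ near $0$.

(iv) \emph{The function $|z|^2+\phi$ is psh.}
We first consider $|z|^2+\phi_N$. The discs of radius $a_N$ in $N$ around the lattice points have disjoint interiors. On $N$, the distributional Laplacian of $\psi_{a_N}(t_N)$ consists of positive point masses at the centres and the density $-4$ on the discs. So $|z|^2+\phi_N$ is the sum of a subharmonic function of the coordinate along $N$ and a psh function of the orthogonal coordinates. Hence it is psh.

It now suffices to check the sub-mean value inequality for $|z|^2+\phi$ on small complex discs centred at a point $z_0\notin\Pi$. If $z_0\in Z_N$, then by (i) and \eqref{eq:compare} we have $\phi\ge\phi_N$ near $z_0$, with equality at $z_0$. So the inequality is inherited from $\phi_N$. If $z_0$ lies in no $Z_N$, then (ii) shows that $\phi=\psi_R(|z-\lambda|)$ near $z_0$ for a single $\lambda\in\Pi$, and the inequality holds again.

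Periodicity, the description of the polar set and (P1) are clear from the definition. In the situation of (P2), the point $z_0$ lies in $Z_N$ and in no other pinched tube. Near $z_0$ we have $\phi_N=\psi_{r_N}(d_N)$, and both $\phi_\Pi$ and $\psi_{r_N}(d_N)$ vanish where $d_N>r_N$. This proves (P2).
\end{proof}

We verify the hypotheses for the two kinds of lattices that we need.

\begin{lemma}\label{lem:lattices}
Let $\Lambda$ be a lattice whose non-zero vectors have length at least $1$. Assume one of the following:
\begin{itemize}
\item[\rm(I)] $\Lambda$ is a lattice in a Euclidean space $W$, $V=W\oplus iW$, and $\Pi=\Lambda+\tau\Lambda$, where $\tau=\sigma+iT$ with $|\sigma|\le\frac12$ and $|\tau|\ge1$. Moreover $R^2<\frac13$.
\item[\rm(II)] $\Pi=\Lambda$ is a lattice in $V$ that is stable under multiplication by $\zeta$. Moreover $R^2\le\frac3{10}$.
\end{itemize}
Then the non-zero vectors of $\Pi$ have length at least $1$, and every short line has the form $N=\lambda+\C v$ with $\lambda\in\Pi$ and a primitive $v\in\Lambda$ of length $2a_N$. Conditions {\rm(a)} and {\rm(b)} hold.
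\end{lemma}

\begin{proof}
The first two assertions are clear in case (II). In case (I) we use Selling's decomposition of a reduced binary form. For $x,y\in W$, and with $\pm$ the sign of $\sigma$, it reads
\[
  |x+\tau y|^2=(1-|\sigma|)\,|x|^2+(|\tau|^2-|\sigma|)\,|y|^2+|\sigma|\,|x\pm y|^2 .
\]
The three coefficients are non-negative. Any two of them add up to at least $1$, and all three to at least $\frac32$. Unless $x=y=0$, at least two of the vectors $x$, $y$, $x\pm y$ are non-zero. This shows:
\begin{itemize}
\item[$(*)$] If the non-zero elements of a subgroup $\Lambda'\subset W$ have length at least $\delta$, then so do those of $\Lambda'+\tau\Lambda'$.
\end{itemize}
It also shows that $|x+\tau y|^2\ge\frac32>4R^2$ for linearly independent $x,y\in\Lambda$. So a vector of $\Pi$ of length less than $2R$ lies in $\C v$ for a primitive $v\in\Lambda$. As $\Pi\cap\C v=(\Z+\Z\tau)v$ has minimal length $|v|$, the first two assertions follow.

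Put $(\cO,c)=(\Z,\frac14)$ in case (I) and $(\cO,c)=(\Z[\zeta],\frac13)$ in case (II). Thus $c$ is the squared covering radius of $\cO$ in $\R$ or $\C$, respectively. Let $\Omega$ consist of one vector $v$ as in the statement, or of two linearly independent ones. Let $F$ be its complex span and $q=\sum_{v\in\Omega}|v|^2$. Note that $cq<8cR^2<1$. We claim that
\begin{equation}\label{eq:height}
  \dist(\lambda,F)^2\ge1-cq\qquad\text{for all }\lambda\in\Pi\setminus\sum_{v\in\Omega}(\Pi\cap\C v).
\end{equation}
Suppose first that $\lambda\in\Lambda$. Rounding one Gram--Schmidt coordinate after the other, we find $\lambda'\in\sum\cO v$ at squared distance at most $cq$ from the projection of $\lambda$ to $F$. Either $\lambda=\lambda'$, or $1\le|\lambda-\lambda'|^2\le\dist(\lambda,F)^2+cq$. This settles case (II). In case (I), apply $(*)$ to the projection of $\Lambda$ to $W\cap F^\perp$.

For (a), write $r=r_N$ and $\Omega=\{v\}$, so that $q=4(R^2-r^2)$. By \eqref{eq:height} we need $1-4c(R^2-r^2)>(R+r)^2$. Since $4c\ge1$, it is enough that
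\[
  (1+4c)R^2+2Rr<1 .
\]
Recall that $r^2\le R^2-\frac14$. In case (I) the left-hand side is less than $\frac23+\frac13$. In case (II) it is at most $0.7+2\sqrt{0.015}<1$.

For parallel lines, (b) follows from (a). Let then $N=\lambda+\C v$ and $N'=\lambda'+\C v'$ be non-parallel short lines without a common lattice point. The estimate \eqref{eq:height} applies to $\lambda-\lambda'$ and $\Omega=\{v,v'\}$. As $q\ge2$, it gives
\[
  \dist(N,N')^2\ge1-\frac q3\ge\frac43-\frac q2>4R^2-\frac q2=2r_N^2+2r_{N'}^2\ge(r_N+r_{N'})^2 .\qedhere
\]
\end{proof}

\section{The case $E^n$ without complex multiplication}\label{sect:noncm}

If $\End(E)=\Z$, then every $Q_L$ has real coefficients. This is the only property that we use, and Theorem~\ref{thm1} is a special case of the following result.

\begin{theorem}\label{thm:real}
Let $E$ be any elliptic curve, and let $L$ be an ample line bundle on $E^n$ such that $Q_L$ has real coefficients. Let $\mu$ be the minimum of $Q_L$ on $\Z^n\setminus\{0\}$. Then every irreducible curve $C$ through $0$, other than the curves $N_v$ with $v\in\Z^n$ primitive, satisfies
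\[
  L\cdot C\ge\frac\pi3\,\mu\,\mult_0C .
\]
In particular $\eps(L)=\mu$.
\end{theorem}

The proof requires potentials of weight close to $T/3$. For $T>1$ we obtain them from a lattice with imaginary part close to $1$, by moving the balls apart and lengthening the tubes between them. The map $p$ that achieves this is piecewise affine, and its pieces are the mixed Voronoi--Delaunay cells known from computational geometry \cite{Ede}.

\begin{proposition}\label{prop:stretch}
Let $\Pi=\Lambda+\tau\Lambda$ be as in case {\rm(I)} of Lemma~\ref{lem:lattices}. For every $s<T/3$ there is a potential of weight $s$ for $\Pi$ whose polar set is contained in a union of lines $\lambda+\C v$ with $\lambda\in\Pi$ and $v\in\Lambda$.
\end{proposition}

\begin{proof}
For $T\le1$ this follows from Proposition~\ref{prop:glue} and Lemma~\ref{lem:lattices}. Let $T>1$. Choose $T_0$ with $1<T_0<T$ and put
\[
  k=T/T_0,\qquad\tau_0=\sigma+iT_0,\qquad\Pi_0=\Lambda+\tau_0\Lambda,\qquad\Lambda_0=T_0\Lambda .
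\]
We write points of $V$ as $z=x+iy$ with $x,y\in W$, and $y=\im z$. Then $\im\Pi_0=\Lambda_0$. Let $\phi_0$ be the potential of weight $R^2$ for $\Pi_0$ constructed in Sect.~\ref{sect:tubes}. Short lines and the set $S$ refer to $\Pi_0$. We will construct a potential of weight $kR^2$ for $\Pi$. This suffices, because $T_0$ can be taken close to $1$ and $R^2$ close to $\frac13$.

(i) \emph{The stretching map.}
The function
\[
  h(u)=|u|^2-\dist(u,\Lambda_0)^2=\max_{\nu\in\Lambda_0}\big(2\langle u,\nu\rangle-|\nu|^2\big)
\]
on $W$ is convex. Its subdifferential at $u$ is $2D(u)$, where $D(u)$ is the convex hull of the points of $\Lambda_0$ nearest to $u$. Put
\[
  G(y)=\max_{u\in W}\big(2\langle y,u\rangle-|u|^2-(k-1)h(u)\big).
\]
Being a Legendre transform of a strongly convex function, $G$ is convex and of class $C^1$. The maximum is attained at a unique point $u=p(y)$, and $\nabla G=2p$. This point is characterized by
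\begin{equation}\label{eq:p}
  y-p(y)\in(k-1)\,D(p(y)).
\end{equation}
In particular $p(y+k\nu)=p(y)+\nu$ for $\nu\in\Lambda_0$. So the continuous map $P(x+iy)=x+ip(y)$ satisfies
\[
  P(z+\lambda+\tau\lambda')=P(z)+\lambda+\tau_0\lambda'\qquad(\lambda,\lambda'\in\Lambda).
\]
Moreover
\[
  G(y)-\frac{|y|^2}k=\max_{u\in W}\Big((k-1)\dist(u,\Lambda_0)^2-k\,\big|u-\tfrac yk\big|^2\Big)
\]
is periodic under $k\Lambda_0=\im\Pi$. Define
\[
  U(z)=2G(y)+\phi_0(P(z)),\qquad \phi(z)=k\,U(z)-2|y|^2 .
\]
Then $\phi$ is continuous and $\Pi$-periodic. Near $0$ the map $P$ is the identity, so $\phi\le kR^2\log|z|^2+O(1)$ there. Since $|z|^2-2|y|^2$ is pluriharmonic, it remains to locate the polar set and to prove that $U$ is psh.

(ii) \emph{The map $P$ over a tube.}
Let $N=\lambda+\C v$ be a short line, with $v$ as in Lemma~\ref{lem:lattices}, and write $a=a_N$ and $r=r_N$. Suppose that $d_N(P(z_0))\le r$, and let $u_0=\im P(z_0)$. Then $u_0$ has distance at most $r$ from the real line $\ell=\im\lambda+\R v$. Consecutive points of $\Lambda_0\cap\ell$ are $2aT_0$ apart, so one of them has distance at most $\sqrt{a^2T_0^2+r^2}\le T_0R$ from $u_0$. By condition (a), the points of $\Lambda\setminus\R v$ have distance greater than $R+r$ from $\R v$. Hence the points of $\Lambda_0\setminus\ell$ have distance greater than $T_0(R+r)-r>T_0R$ from $u_0$. It follows that
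\begin{equation}\label{eq:nearest}
  D(u)\subset\ell\qquad\text{for all $u$ near $u_0$.}
\end{equation}
Let $\perp$ denote the component orthogonal to $\C v$, and put $\tilde\lambda=\lambda+i(k-1)\im\lambda$. This is a point of $\Pi$. From \eqref{eq:p} and \eqref{eq:nearest} we obtain, for $z$ near $z_0$,
\begin{equation}\label{eq:perp}
  p(y)^\perp=y^\perp-(k-1)(\im\lambda)^\perp,\qquad d_N(P(z))=|(z-\tilde\lambda)^\perp| .
\end{equation}
In particular $P^{-1}(N)\subset\tilde\lambda+\C v$. By \eqref{eq:p} we also have $P^{-1}(\Pi_0)=\Pi$. So the polar set of $\phi$ is as claimed.

(iii) \emph{The function $U$ is psh near any given point $z_0$.}
Let again $u_0=\im P(z_0)$. If $P(z_0)\notin S$, then (P1) shows that $U=2G$ near $z_0$. This function is convex, hence psh.

If $u_0$ has a unique nearest point $\nu\in\Lambda_0$, then near $z_0$ we have $p(y)=y-(k-1)\nu$ and $G(y)=|p(y)|^2+\text{const}$. Up to a constant, $U$ is then a translate of the psh function $2|y|^2+\phi_0$.

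There remains the case where $P(z_0)\in S$ and $u_0$ has at least two nearest points. We first show that $d_N(P(z_0))\le r_N$ for some short line $N$. By the definition of $S$ we may assume that $|P(z_0)-\lambda|\le R$ for some $\lambda\in\Pi_0$. Then $\im\lambda$ and all nearest points lie within distance $R$ of $u_0$. A ball of radius less than $1/\sqrt3$ does not contain three points at mutual distances at least $1$. So the nearest points are $\im\lambda$ and $\im\lambda+T_0v$, where $v\in\Lambda$ and $T_0|v|\le2R$. The line $N=\lambda+\C v$ is short. As $u_0$ is equidistant from the two points, the component of $P(z_0)-\lambda$ along $\C v$ has length at least $T_0|v|/2>a_N$. Therefore $d_N(P(z_0))<r_N$.

We can now use (ii) and its notation. By \eqref{eq:nearest}, the projection of $u_0$ to $\ell$ is the midpoint of two consecutive points of $\Lambda_0\cap\ell$. Hence $t_N(P(z_0))\ge aT_0>a$. By (P2) and \eqref{eq:perp} we have, near $z_0$,
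\[
  U(z)=\Big[2|p(y)^\perp|^2+\psi_r\big(|(z-\tilde\lambda)^\perp|\big)\Big]+2\Big[G(y)-|p(y)^\perp|^2\Big].
\]
The first bracket is psh, because by \eqref{eq:perp} the function $2|p(y)^\perp|^2$ differs from $|(z-\tilde\lambda)^\perp|^2$ by a pluriharmonic function. The second bracket has gradient $2p(y)-2p(y)^\perp\in\R v$, so locally it depends only on $\langle y,v\rangle$. On lines parallel to $v$ it differs from $G$ by a constant. It is therefore convex, and $U$ is psh near $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Equip $V=\C^n$ with the norm $|z|^2=Q_L(z)/\mu$. As $Q_L$ is real, we are in case (I) with $W=\R^n$, $\Lambda=\Z^n$ and $\Pi=\Gamma^n$. The polar sets in Proposition~\ref{prop:stretch} map into the union of the curves $N_v$. So Lemma~\ref{lem:area} gives
\[
  L\cdot C=\frac\mu T\area(C)\ge\frac{\pi s}T\,\mu\,\mult_0C
\]
for all $s<T/3$, which is the asserted inequality. Since $\pi/3>1$, the equality $\eps(L)=\mu$ follows from \eqref{eq:degree}.
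\end{proof}

\begin{remark}
As in \cite{BS}, the formula involves only an explicit finite set of vectors. Let $q$ be the smallest diagonal entry of the matrix $Q_L$. A minimizing $v$ has $Q_L(v)\le q$, so the Cauchy--Schwarz inequality gives $|v_j|^2\le q\,(Q_L^{-1})_{jj}$ for all $j$. The same bound applies in Theorem~\ref{thm2}.
\end{remark}

\begin{examples}
(i) Suppose that all $b_{jk}$ are non-negative. Replacing the non-zero entries of $v$ by $1$ does not increase $Q_L(v)$. So $\eps(L)$ is the weight of a minimum cut in the complete graph on $\{0,\dots,n\}$ with edge weights $b_{jk}$.

(ii) A positive definite unimodular lattice of rank $n$ defines a principal polarization on $E^n$. For every $E$, its Seshadri constant is the minimal norm of the lattice. Thus the root lattice $E_8$ gives the value $2$ and the Leech lattice gives the value $4$.
\end{examples}

\section{The Seshadri function on the nef cone}\label{sect:nef}

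In this section $E$ has no complex multiplication. Real divisor classes $L$ on $X=E^n$ correspond to real quadratic forms $Q_L$. The proof of Theorem~\ref{thm:real} does not use the integrality of $Q_L$, so it applies to all ample real classes. Piecewise linearity of the Seshadri function was shown in \cite[Sect.~3]{BS} for cross-sections of the nef cone of $E\times E$. In arbitrary dimension we obtain the following.

\begin{proposition}\label{prop:nef}
Let $f:\tilde X\to X$ be the blow-up of a point, with exceptional divisor $Z$.
\begin{itemize}
\item[\rm(i)] On each compact subset of the ample cone, $\eps$ is the minimum of finitely many integral linear functions.
\item[\rm(ii)] A real class $f^*L-tZ$ is nef if and only if $Q_L(v)\ge t\ge0$ for all non-zero $v\in\Z^n$.
\item[\rm(iii)] The supremum of $\eps(L)/\sqrt[n]{L^n}$ over all ample $L$ is $\gamma_n/\sqrt[n]{n!}$, where $\gamma_n$ is Hermite's constant.
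\end{itemize}
\end{proposition}

\begin{proof}
(i) On a compact set of positive definite forms, the minimizing vectors are bounded.

(ii) We may assume that the point is $0$. Necessity follows by intersecting with a line in $Z$ and with the proper transforms of the $N_v$. Conversely, the inequalities imply that $Q_L$ is positive semidefinite. For $H$ ample and $\delta>0$ we then have $\eps(L+\delta H)\ge t$, which means that $f^*(L+\delta H)-tZ$ is nef. Now let $\delta\to0$.

(iii) This follows from $L^n=n!\det Q_L$ and the definition of $\gamma_n$.
\end{proof}

By (ii), the slice $t=1$ of the nef cone of $\tilde X$ is the Ryshkov polyhedron of reduction theory, whose vertices are the perfect forms (see \cite{Schu}).

\section{The case $E^n$ with complex multiplication}\label{sect:cm}

\subsection{Complex multiplication by $e^{\pi i/3}$}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mu$ be the minimum of $Q_L$ on the non-zero vectors of $\Pi=\Z[\zeta]^n$, and put $|z|^2=Q_L(z)/\mu$. We are in case (II) of Lemma~\ref{lem:lattices}. So Proposition~\ref{prop:glue} provides potentials of weight arbitrarily close to $\frac3{10}$, whose polar sets map into the union of the curves $N_v$ with $v\in\Z[\zeta]^n$ primitive. Here $T=\sqrt3/2$. For every other irreducible curve $C$ through $0$, Lemma~\ref{lem:area} yields
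\[
  \frac{L\cdot C}{\mult_0C}\ge\frac{2}{\sqrt3}\cdot\frac{3\pi}{10}\,\mu>\frac\pi3\,\mu .
\]
Together with \eqref{eq:degree}, this proves the theorem.
\end{proof}

In terms of periods, Theorem~\ref{thm2} says that $\eps(L)=\frac{\sqrt3}2m(X,L)$ for every polarization on these varieties. Parts (i) and (ii) of Proposition~\ref{prop:nef} carry over with $\Z[\zeta]^n$ in place of $\Z^n$.

\subsection{Complex multiplication by $i$}

Here we use a different argument. It adapts the trace estimate that Kitaoka \cite[Chapt.~7]{Kit} applied to minimal vectors of tensor products (see \cite{Cou} for Hermitian lattices).

\begin{theorem}\label{thm:gauss}
Let $E=\C/\Z[i]$ and $n\le4$. For every ample line bundle $L$ on $E^n$, the Seshadri constant is computed by an elliptic curve and equals the minimum $\mu$ of $Q_L$ on $\Z[i]^n\setminus\{0\}$.
\end{theorem}

\begin{proof}
Let $C$ be an irreducible curve of multiplicity $m>0$ at $0$. We have to show that $L\cdot C\ge\mu m$. The period lattice of the abelian subvariety generated by $C$ is a free $\Z[i]$-module, so this subvariety is isomorphic to a power of $E$. Restricting to it does not decrease $\mu$. We may therefore assume that $C$ generates $E^n$. The case of dimension one being trivial, we have $2\le n\le4$.

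For a linear form $l$ on $\C^n$ put $M(l)=\int_C\frac i2\,dl\wedge d\bar l$. This Hermitian form is positive definite, because $C$ generates $E^n$. If $l\ne0$ has coefficients in $\Z[i]$, then $M(l)$ is the degree of the induced map $C\to E$. Counting preimages of $0$ on the normalization gives $M(l)\ge m$.

A Hermitian form of determinant $\delta$ on $\Z[i]^n$ is a real form of rank $2n$ and determinant $\delta^2$. Hence $\mu\le\gamma_{2n}(\det Q_L)^{1/n}$ and $m\le\gamma_{2n}(\det M)^{1/n}$. The degree $L\cdot C$ is the trace pairing of $Q_L$ and $M$, so the inequality of the arithmetic and geometric means gives
\[
  L\cdot C\ge n\,(\det Q_L\cdot\det M)^{1/n}\ge\frac n{\gamma_{2n}^2}\,\mu m .
\]
By the theorems of Korkine--Zolotareff and Blichfeldt (see \cite[Table~1]{Schu}), we have $\gamma_4^2=2$, $\gamma_6^2=(64/3)^{1/3}<3$ and $\gamma_8^2=4$. So $n/\gamma_{2n}^2\ge1$ in each case.
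\end{proof}

The last example shows that no gap as in Theorem~\ref{thm1}(2) exists for this curve. The method of Sect.~\ref{sect:tubes}, which produces such a gap, would therefore have to be modified to treat $n\ge5$.

\begin{example}
Let $E=\C/\Z[i]$ and $t=\frac{1+i}2$. The lattice $\Pi=\Z[i]^2+\Z(t,t)$ is a free $\Z[i]$-module, so $X=\C^2/\Pi$ is isomorphic to $E^2$. The form $2(|z_1|^2+|z_2|^2)$ has minimum $2$ on $\Pi$ and defines a polarization $L$ with $\eps(L)=2$. The Weierstrass function of $E$ has a double pole at $0$ and a double zero at $t$. The curve $\wp(z_1)=2\wp(z_2)$ in $\C^2/\Z[i]^2$ is irreducible and non-elliptic, being the fiber product of two double covers of the projective line with different branch loci. It has degree two over each factor, and nodes at $(0,0)$ and $(t,t)$. Its push-forward to $X$ has $L$-degree $8$ and multiplicity $4$ at the origin. So its image is a non-elliptic curve that computes $\eps(L)$.
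\end{example}

\begin{thebibliography}{99}\footnotesize\itemsep=0pt

\bibitem{Bau} Th.~Bauer, Seshadri constants on algebraic surfaces, Math. Ann. 313 (1999).

\bibitem{BGS} Th.~Bauer, F.~F.~Grimm, M.~Schmidt, On the integrality of Seshadri constants of abelian surfaces, arXiv:1805.05413.

\bibitem{BS} Th.~Bauer, C.~Schulz, Seshadri constants on the self-product of an elliptic curve, J. Algebra 320 (2008), arXiv:0806.4488.

\bibitem{BSz} Th.~Bauer, T.~Szemberg, Local positivity of principally polarized abelian threefolds, J. Reine Angew. Math. 531 (2001).

\bibitem{BL} C.~Birkenhake, H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem{Cou} R.~Coulangeon, Tensor products of Hermitian lattices, Acta Arith. 92 (2000).

\bibitem{Deb} O.~Debarre, Seshadri constants of abelian varieties, in: \emph{The Fano Conference}, Univ. Torino, 2004.

\bibitem{Dem} J.-P.~Demailly, Singular Hermitian metrics on positive line bundles, in: Lecture Notes in Math. 1507, Springer, 1992.

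\bibitem{Ede} H.~Edelsbrunner, Deformable smooth surface design, Discrete Comput. Geom. 21 (1999).

\bibitem{HT} J.-M.~Hwang, W.-K.~To, Buser--Sarnak invariant and projective normality of abelian varieties, arXiv:1003.0742.

\bibitem{Kit} Y.~Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge Univ. Press, 1993.

\bibitem{Laz} R.~Lazarsfeld, Lengths of periods and Seshadri constants of abelian varieties, Math. Res. Lett. 3 (1996).

\bibitem{Loz} V.~Lozovanu, Seshadri constants of indecomposable polarized abelian varieties, arXiv:2002.04314.

\bibitem{Nak} M.~Nakamaye, Seshadri constants on abelian varieties, Amer. J. Math. 118 (1996).

\bibitem{Oht} R.~Ohta, On Seshadri constants of non-simple abelian varieties, arXiv:1909.13461.

\bibitem{RWN} J.~Ross, D.~Witt Nystr\"om, Envelopes of positive metrics with prescribed singularities, Ann. Fac. Sci. Toulouse Math. 26 (2017).

\bibitem{Sch} M.~Schmidt, Seshadri constants on abelian surfaces, arXiv:2204.06444.

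\bibitem{Schu} A.~Sch\"urmann, Enumerating perfect forms, arXiv:0901.1587.

\end{thebibliography}

\end{document}
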